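# Stability and radiative decay of nonlinear dielectric resonant states in the time domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinear dielectric resonances govern the evolution of a three-dimensional Kerr resonator over its whole lifetime. Every dissipative solution of the quasilinear Kerr wave equation that starts near a stable principal resonant state follows the branch of resonant states. The real part of the resonance gives its frequency, and the imaginary part gives the decay rate of its photon number. Neither weak nonlinearity nor smoothness of the solution is assumed. The stability condition holds for every shape up to an amplitude independent of the contrast, and for balls at all amplitudes. For a ball of any contrast, a strong field decays linearly in time. For a dilute symmetric dimer, the symmetric state becomes unstable at the symmetry-breaking bifurcation and the asymmetric states are stable. A radiating asymmetric state passes through the bifurcation point and becomes symmetric.

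## 1. Introduction

Particles of high refractive index confine waves on scales well below the wavelength, and this confinement enhances nonlinear effects. In a linear medium, a scattering resonance $\omega$ has a direct meaning in time: the trapped field oscillates and decays like $e^{-i\omega t}$.

For a Kerr medium, Ammari and Li [AL] defined nonlinear dielectric resonances through a Lippmann–Schwinger equation. They constructed them at small amplitude and found a symmetry-breaking bifurcation for dimers. The meaning of these resonances in time is not evident. If $\operatorname{Im}\omega<0$, the intensity of $e^{-i\omega t}u(x)$ changes, and so does the refractive index. This function is therefore not a solution of the time-dependent problem. The concluding section of [AL] leaves open the long-time dynamics and the stability of the principal resonant states. We address both questions in three dimensions.

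### 1.1. Main results and layout

We consider a complex field $u$ satisfying

$$\partial_t^2\big(u+\tau\chi_D(1+|u|^2)u\big)=\Delta u\qquad\text{in }\mathbb R_+\times\mathbb R^3, \tag{1.1}$$

where $D$ is the resonator and $\tau$ is the contrast. This is the autonomous equation whose time-harmonic reduction is the nonlinear Helmholtz equation of [AL]. It is quasilinear, and shocks cannot be excluded. We therefore work with dissipative measure-valued solutions. They exist globally and include all weak solutions that satisfy the energy inequality.

For a field of size $a\ge1$, the small parameter is $\epsilon=1/(a\sqrt\tau)$. In rescaled time the period is of order one and the lifetime is of order $1/\epsilon$. We label the principal resonances $\omega^\epsilon(q)$ and their states $U^\epsilon_q$ by the charge, or photon number, $q$. Our main result, Theorem 3.1, concerns branches of nondegenerate energy minimizers. It shows that over the lifetime

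$$u(t)\approx\exp\Big(-i\int_0^t\operatorname{Re}\omega^\epsilon(\bar q)\,dt'\Big)U^\epsilon_{\bar q(t)},\qquad \frac{d\bar q}{dt}=2\operatorname{Im}\omega^\epsilon(\bar q)\,\bar q. \tag{1.2}$$

An arbitrary finite-energy perturbation of size $\delta$ produces an error $O(\delta+\epsilon)$, up to a phase. If there is no incoming wave, the phase error is $O(\epsilon+\delta^2/\epsilon)$.

Theorem 3.5 verifies the hypothesis for every shape at moderate amplitude and for balls at all amplitudes, and extends the approximation to all $t>0$. Corollary 3.6 gives a law with no linear counterpart. For a ball of any fixed contrast, the intensity $\mathcal N(t)=\|u(t)\|^2_{L^2(D)}$ of a strong resonant field satisfies

$$\mathcal N(t)=\big(\mathcal N(0)-c_D\,t/\tau\big)_++o(\mathcal N(0)),$$

uniformly in time. Theorem 4.1 describes the dynamics of the dimer of [AL], including the passage through the bifurcation point.

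The proof has three ingredients. The Radon transform turns (1.1) into an exact damped Hamiltonian system on a bounded region. The excess of the energy over its minimum at the current charge then controls the distance to the resonant state, even for measure-valued solutions. Finally, radiation can increase this excess, but its first-order contribution is a time derivative. The growth rate is therefore $O(\epsilon)$, which is enough to reach the lifetime.

### 1.2. Related works

Nonlinear subwavelength resonances have been studied in the frequency domain in [MMS, AK, AL, AT]. The closest recent work, [AGL], derives a local modal reduction of the scattered field and computes the dimer branches. In the time domain, Li and Sini [LS] describe a linear bubble resonator over its lifetime. Adiabatic evolution of linear shape resonances is treated in [HMS].

A law of the form (1.2) is used as an ansatz for decaying Bose–Einstein condensates by Schlagheck and Paul [SP]. Rapedius and Korsch [RK] test it numerically in an open double well. We know of no earlier proof of such a law for a Kerr resonator. Radiation damping at small amplitude is proved in [SW] for semilinear equations, by a different mechanism. The stability results of [KKSW, TW] concern bound states that do not radiate.

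We use the energy–charge method and the instability argument of Grillakis, Shatah and Strauss [GSS], and modulation as in [W, FGJS]. We also use the translation representation of Lax and Phillips [LP] and the relative energy method for measure-valued solutions [Di, DST].

### Notation

The pairing $\langle\cdot,\cdot\rangle$ is antilinear in its first argument, and $\|\cdot\|$ is the norm of the space at hand. Constants $c,C>0$ do not depend on $\epsilon$, $\delta$, $t$ or the solution. We write $f\asymp g$ if $cf\le g\le Cf$. Relations involving a solution hold for almost every $t$.

## 2. Problem formulation and preliminaries

### 2.1. The Kerr wave equation

Let $D\subset\mathbb R^3$ be a nonempty bounded open set with $\overline D\subset B_R$. We measure $u$ in units of $a$ and $t$ in units of $1/\epsilon$, and set $b=a^{-2}$. With a time primitive $A$ of $u$, equation (1.1) takes the form

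$$\partial_tA=u,\qquad \partial_t\big(\epsilon^2u+\chi_DN(u)\big)=\Delta A,\qquad N(u):=(b+|u|^2)u. \tag{2.1}$$

We treat $\epsilon>0$ and $b\in[0,1]$ as independent parameters. The scaling of [AL] is $b=1$. Let $W$ be the Legendre transform of $W^*(u)=\frac b2|u|^2+\frac14|u|^4$. Then $W'=N^{-1}$ and $W(N(u))=\frac b2|u|^2+\frac34|u|^4$.

**Definition 2.1.** Let $A_0\in\dot H^1(\mathbb R^3)$ and $u_0\in L^2(\mathbb R^3)\cap L^4(D)$. A *dissipative solution* consists of $A\in L^\infty(\mathbb R_+;\dot H^1)$, with $u=\partial_tA\in L^\infty(\mathbb R_+;L^2)$, and a measurable family of probability measures $\nu_{t,x}$ on $\mathbb C$, with $u=\int v\,d\nu(v)$ on $D$. With $P:=\chi_D\int N(v)\,d\nu(v)$, we require:

1. $\partial_t(\epsilon^2u+P)=\Delta A$ in distributions, and $(A,\epsilon^2u+P)$ has the initial value $(A_0,\epsilon^2u_0+\chi_DN(u_0))$;
2. the energy $\frac12\|\nabla A\|^2+\frac{\epsilon^2}2\|u\|^2+\int_D\int W(N(v))\,d\nu\,dx$ does not exceed that of the data;
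3. $\operatorname{Im}\langle u,P\rangle=0$.

For a weak solution, $\nu$ is a Dirac mass and condition 3 is automatic. The following result is proved in Appendix A.

**Proposition 2.2.** *A dissipative solution exists for all such data.*

### 2.2. Principal states and nonlinear resonances

Let $K^\omega$ be the integral operator on $D$ with kernel $e^{i\omega|x-y|}/(4\pi|x-y|)$, and let $K=K^0$.

**Definition 2.3.** A *principal state* is a pair $\omega>0$, $0<U\in C(\overline D)$ such that $U=\omega^2K[P]$, where $P=N(U)$. This formula extends $U$ to $\mathbb R^3$. Its *charge* and *damping coefficient* are

$$q=\frac{\langle U,P\rangle}{\omega},\qquad \gamma=\frac{\omega^3}{8\pi q}\Big(\int_DP\Big)^2.$$

It is *stable* if, for all real $p\in L^2(D)\setminus\{0\}$,

$$\mathfrak a(p):=\int_D\frac{p^2}{b+3U^2}-\omega^2\langle p,Kp\rangle+\frac{4\langle U,p\rangle^2}{\omega q}>0. \tag{2.2}$$

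The principal states of charge $q$ correspond to the positive critical points of

$$\Phi_q(P)=\int_DW(P)+\frac{q^2}{2\langle P,KP\rangle},$$

with $\omega=q/\langle P,KP\rangle$, and $\mathfrak a$ is the Hessian of $\Phi_q$. By the direct method, $\Phi_q$ has a positive minimizer for every $D$ and $q$. For a minimizer, (2.2) only excludes degeneracy.

The Hessian is an invertible multiplication operator plus a compact operator. By the implicit function theorem in $C(\overline D)$, a stable state therefore continues uniquely and smoothly in $(q,b)$. A *stable arc* is a continuous family $q\mapsto(\omega_q,U_q)$ of stable states. A compact stable arc extends slightly beyond its endpoints and to nearby $b$. We use these extensions without comment.

We also need the identity

$$\int_D\frac{p^2}{b+U^2}-\omega^2\langle p,Kp\rangle=\frac{\omega^2}{8\pi}\iint\frac{P(x)P(y)}{|x-y|}\Big(\frac pP(x)-\frac pP(y)\Big)^2dx\,dy. \tag{2.3}$$

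**Proposition 2.4.** *Along a compact stable arc and for small $\epsilon$, the resonance problem $U=\omega^2K^{\epsilon\omega}[N(U)]$ of [AL] has solutions $(\omega^\epsilon(q),U^\epsilon_q)$, smooth in $q$, with $\langle U,N(U)\rangle=q\operatorname{Re}\omega$. They satisfy*

$$\operatorname{Re}\omega^\epsilon=\omega_q+O(\epsilon^2),\qquad \operatorname{Im}\omega^\epsilon=-\epsilon\gamma(q)+O(\epsilon^3),\qquad \|U^\epsilon_q-U_q\|_\infty=O(\epsilon).$$

*Proof.* Add the condition $\operatorname{Im}\int_DU=0$. At $\epsilon=0$ the linearization is Fredholm of index zero and splits into real and imaginary parts. The real part is injective by (2.2). The imaginary part reads

$$v-\omega^2K[(b+U^2)v]=2\omega_2U/\omega,\qquad \int_Dv=0.$$

Pairing with $P$ gives $\omega_2=0$. Then (2.3) gives $v\in\mathbb RU$, so $v=0$. The implicit function theorem applies.

The problem is invariant under $(\epsilon,\omega,U)\mapsto(-\epsilon,\bar\omega,\bar U)$. Hence $\operatorname{Re}\omega^\epsilon$ is even in $\epsilon$ and $\operatorname{Im}\omega^\epsilon$ is odd. The first-order coefficient follows from the imaginary part of $\omega^{-2}\langle N(U),U\rangle=\langle N(U),K^{\epsilon\omega}N(U)\rangle$. ∎

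## 3. Long-time dynamics of principal resonant states

We measure the distance of the data from a principal state $(\omega,U)$ by

$$\delta=\|\nabla(A_0-iU/\omega)\|_{L^2(\mathbb R^3)}+\epsilon\|u_0\|_{L^2(\mathbb R^3\setminus D)}+\|u_0-U\|_{L^4(D)}. \tag{3.1}$$

**Theorem 3.1.** *Let $(\omega_q,U_q)$, $0<q_-\le q\le q_+$, be a stable arc. There are $c,C>0$, locally uniform in $b$, with the following property. Let the data be at distance $\delta$ from the state of charge $q_0\in[q_-,q_+]$, and let $\delta+\epsilon\le c$. Then there is a number $q^\circ$, determined by the data, with $|q^\circ-q_0|\le C(\delta+\epsilon)$. Define $\bar q$ by*

$$\dot{\bar q}=2\operatorname{Im}\omega^\epsilon(\bar q)\,\bar q,\qquad \bar q(0)=q^\circ.$$

*For every dissipative solution there is a real function $\theta$ such that, as long as $\bar q(t)\ge q_-$,*

$$\|u(t)-e^{-i\theta(t)}U^\epsilon_{\bar q(t)}\|_{L^2(D)}\le C(\delta+\epsilon). \tag{3.2}$$

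*If $\Delta A_0$ and $u_0$ are supported in $\overline{B_R}$, then also*

$$\Big|\theta(t)-\int_0^t\operatorname{Re}\omega^\epsilon(\bar q)\,dt'\Big|\le C\Big(\epsilon+\frac{\delta^2}\epsilon\Big). \tag{3.3}$$

The time interval has length at most $C/\epsilon$. By Proposition 2.4, it suffices to prove the theorem with $(\omega_q-i\epsilon\gamma(q),U_q)$ in place of $(\omega^\epsilon(q),U^\epsilon_q)$.

### 3.1. Reduction to a bounded region

For $(\sigma,n)\in\mathbb R\times S^2$, let

$$\mathcal Bf(\sigma,n)=\frac1{\sqrt8\,\pi}\int_{x\cdot n=\sigma}f,\qquad \mathcal B^*h(x)=\frac1{\sqrt8\,\pi}\int_{S^2}h(x\cdot n,n)\,dn.$$

By the Fourier slice theorem, $\mathcal B^*\mathcal B=(-\Delta)^{-1}$ and $\mathcal B\Delta=\partial_\sigma^2\mathcal B$. The maps $\mathcal B:\dot H^{-1}\to L^2$ and $\partial_\sigma\mathcal B:L^2\to L^2$ are isometries. Their ranges are respectively even and odd under $(\sigma,n)\mapsto(-\sigma,-n)$. For a dissipative solution, set

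$$h=i\big(\mathcal B\Delta A-\epsilon\,\partial_\sigma\mathcal Bu\big).$$

These facts and Definition 2.1 give

$$\|h\|^2=\|\nabla A\|^2+\epsilon^2\|u\|^2,\qquad A=i\mathcal B^*h,\qquad \partial_t\big(\epsilon h-i\partial_\sigma\mathcal BP\big)+\partial_\sigma h=0. \tag{3.4}$$

Let $I=(-R,R)\times S^2$ and $X=L^2(I)\times L^{4/3}(D)$. Functions on $I$ are extended by zero. For $z=(h,P)\in X$, define

$$E(z)=\tfrac12\|h\|^2+\int_DW(P),\qquad \mathcal Lz=(\mathcal BP,\mathcal B^*h),\qquad Q(z)=\tfrac12\langle z,\mathcal Lz\rangle,$$

$$\mathcal Jz=\Big(\int_{-R}^\sigma h\,d\sigma',\,0\Big),\qquad \mathcal Fz=\int_{-R}^Rh\,d\sigma\in L^2(S^2),\qquad \mathcal M=i\mathcal L-\epsilon\mathcal J.$$

The operator $\mathcal L:X\to X^*$ is symmetric. It is compact because $\dot H^1$ embeds compactly in $L^4(D)$. Integration by parts gives $\mathcal M+\mathcal M^*=-\epsilon\mathcal F^*\mathcal F$.

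We now put $z(t)=(h(t)|_I,P(t))$, with $z(0)$ computed from the data. The incoming wave is $g(t)=h(0,-R-t/\epsilon,\cdot)\in L^2(S^2)$.

**Lemma 3.2.** *The functions $Y=\mathcal Mz$, $F=\mathcal Fz$ and $q=\frac12\operatorname{Im}\langle z,\mathcal Mz\rangle$ have locally absolutely continuous representatives, whose initial values are given by $z(0)$. They satisfy*

$$\dot Y=(h-g,\,u),\qquad \dot q=\tfrac\epsilon2\operatorname{Im}\langle F,\dot F\rangle-\operatorname{Im}\langle F,g\rangle. \tag{3.5}$$

*Moreover,*

$$\tfrac12\|h\|_{L^2(I)}^2+\int_D\int W(N(v))\,d\nu\le\mathcal E(t):=E(z(0))+\int_0^t\Big(\operatorname{Re}\langle g,\dot F\rangle-\tfrac\epsilon2\|\dot F\|^2\Big)dt'. \tag{3.6}$$

*Proof.* The function $\mathcal BP$ vanishes for $|\sigma|\ge R'$, for some $R'<R$. There (3.4) is free transport at speed $1/\epsilon$. Thus $h$ has the trace $g$ at $\sigma=-R$, and a trace $g_+\in L^2_{\rm loc}$ at $\sigma=R$.

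Integrating (3.4) from $-R$ to $\sigma$ gives the first component of the equation for $Y$. On $D$, the second component of $Y$ equals $A$. Integrating up to $R$ gives $\epsilon\dot F=g-g_+$.

By transport, $\frac12\int_{|\sigma|>R}|h|^2$ has increased at time $t$ by $\frac1{2\epsilon}\int_0^t(\|g_+\|^2-\|g\|^2)$. The energy inequality now gives (3.6). In particular, $z$ is bounded in $X$.

For the values at two times, the formula for $\mathcal M+\mathcal M^*$ gives

$$2(q_1-q_2)=\operatorname{Im}\langle z_1+z_2,Y_1-Y_2\rangle+\epsilon\operatorname{Im}\langle F_1,F_1-F_2\rangle.$$

Hence $q$ is absolutely continuous. We divide by the time difference and pass to the limit at points of approximate continuity of $z$. Since $\operatorname{Im}\langle P,u\rangle=0$, this gives the formula for $\dot q$. ∎

For later use, (3.1) and the support property of $\mathcal B$ imply

$$\int_0^\infty\|g\|^2\le\epsilon\delta^2,\qquad \mathcal E(t_2)\le\mathcal E(t_1)+\tfrac12\delta^2\quad(t_2\ge t_1),\qquad \epsilon\int_0^\infty\|\dot F\|^2\le C. \tag{3.7}$$

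If $\Delta A_0$ and $u_0$ are supported in $\overline{B_R}$, then $g=0$.

### 3.2. A coercivity estimate

Consider a smooth compact arc of principal states, not necessarily stable. Put

$$z_q=(\omega_q\mathcal BP_q,P_q),\qquad \zeta=\partial_qz_q,\qquad \mathsf e(q)=E(z_q),\qquad F_q=\mathcal Fz_q.$$

All these are real. Direct computation gives

$$\nabla E(z_q)=\omega\mathcal Lz_q,\quad Q(z_q)=q,\quad \langle\zeta,\mathcal Lz_q\rangle=1,\quad \mathsf e'=\omega,\quad \tfrac\omega2\|F_q\|^2=2\gamma q. \tag{3.8}$$

The Hessian $\mathcal A$ of $E-\omega Q$ at $z_q$ acts on the real and imaginary parts of $w=(\eta,p)$ by

$$\mathcal A_\pm(\eta,p)=\Big(\eta-\omega\mathcal Bp,\ \frac p{b+(2\pm1)U^2}-\omega\mathcal B^*\eta\Big).$$

Differentiating (3.8) gives $\mathcal A_+\zeta=\omega'\mathcal Lz_q$. Let

$$\ell_1(w)=\operatorname{Re}\langle\mathcal Lz_q,w\rangle,\qquad \ell_2(w)=\operatorname{Im}\langle\mathcal L\zeta,w\rangle.$$

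By (2.3), $\mathcal A_-\ge0$ with kernel $\mathbb Rz_q$, and $\ell_2(iz_q)=1$. For real $w$ with $\ell_1(w)=0$, the component of $\eta-\omega\mathcal Bp$ along $\mathcal BP_q$ is determined by $\langle U,p\rangle$. If $\eta^\perp$ denotes the orthogonal component, then

$$\langle w,\mathcal A_+w\rangle=\mathfrak a(p)+\|\eta^\perp\|^2. \tag{3.9}$$

Thus, at a stable state, $\mathcal A$ is positive on $\{\ell_1=\ell_2=0\}$.

The energy is not twice differentiable on $X$, so we use the relative energy

$$W(p\,|\,P_0)=W(p)-W(P_0)-W'(P_0)\operatorname{Re}(p-P_0).$$

Let $P_0$ range over a compact subset of $(0,\infty)$. Taylor's formula near $P_0$, strict convexity, and the growth of $W$ give, uniformly in $b$,

$$W(p\,|\,P_0)\asymp\min\big(|p-P_0|^2,|p-P_0|^{4/3}\big),$$

$$|W'(p)-W'(P_0)|^2+|W'(p)-W'(P_0)-W''(P_0)(p-P_0)|\le CW(p\,|\,P_0). \tag{3.10}$$

For a positive reference function $P_0$, set $\rho(w)=\frac12\|\eta\|^2+\int_DW(P_0+p\,|\,P_0)$. On bounded sets, $\|w\|_X^2\le C\rho(w)$.

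**Lemma 3.3.** *Fix a principal state and finitely many bounded real-linear functionals $\ell_j$ on $X$. Suppose that $\mathcal A$ is positive on their common kernel in $L^2(I)\times L^2(D)$. Then there are $c,C>0$ such that*

$$\rho(w)-\omega Q(w)+C\sum_j\ell_j(w)^2\ge c\rho(w)\qquad\text{whenever }\rho(w)\le c.$$

*This remains true after small changes of $b$, $\omega$, the $\ell_j$, and the real reference function $P_0\in C(\overline D)$.*

*Proof.* Suppose not. Then there are convergent parameters and $w_k$, with $0<\rho_k=\rho(w_k)\to0$, that violate the inequality for $C=k$ and $c=1/k$. A subsequence of $w_k/\sqrt{\rho_k}$ converges weakly in $X$ to some $w=(\eta,p)$. Since $\mathcal L$ is compact, $\ell_j(w)=0$ and $\omega Q(w)\ge1$. In particular, $w\ne0$.

For bounded $v$, Young's inequality gives

$$W(P_0+p_k\,|\,P_0)\ge\sqrt{\rho_k}\operatorname{Re}(\bar vp_k)-\tfrac{\rho_k}2\operatorname{Re}\big(\bar vN'(U_0)v\big)-O(\rho_k^{3/2}),\qquad U_0=W'(P_0).$$

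We integrate, divide by $\rho_k$, pass to the limit and take the supremum over $v$. This shows that $p\in L^2$ and $\frac12E''(w,w)\le1$. Hence $\operatorname{Re}\langle w,\mathcal Aw\rangle\le0$, a contradiction. ∎

### 3.3. Modulation equations

We evaluate all quantities of the arc at $q=q(t)$. While $\langle\zeta,Y\rangle\ne0$, define an absolutely continuous phase $\theta$ by $e^{i\theta}\langle\zeta,Y\rangle\in i\mathbb R_+$. Put

$$\tilde z=e^{i\theta}z=z_q+w,\qquad d=\|e^{i\theta}Y-\mathcal Mz_q\|_{X^*},\qquad G=\dot F+i\omega F,$$

$$H=\mathcal E-\mathsf e(q),\qquad S=H-\omega\ell_1(w),\qquad r=(S+\epsilon^2)^{1/2}.$$

The functions $d$ and $H$ are continuous, although $z$ need not be. By (3.6), (3.8) and Jensen's inequality,

$$S\ge\tfrac12\|\eta\|^2+\int_D\int W(e^{i\theta}N(v)\,|\,P_q)\,d\nu\ge\rho(w).$$

Averaging (3.10) with respect to $\nu$ therefore gives

$$\|w\|_X^2+\|e^{i\theta}u-U_q\|^2_{L^2(D)}+\|e^{i\theta}u-U_q-W''(P_q)p\|_{L^1(D)}\le CS. \tag{3.11}$$

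Fix a small $r_0$ and let $\epsilon\le r_0$. We call a time interval *admissible* if, on it, $q$ stays in the arc, $d\le r_0$ and $H\le r_0^2$. Then $|\langle\zeta,Y\rangle|\ge\frac12$, so $\theta$ is well defined.

**Lemma 3.4.** *On an admissible interval, $r\le Cr_0$ and*

$$\ell_1(w)=-Q(w)+O(\epsilon r),\qquad \ell_2(w)=O(\epsilon). \tag{3.12}$$

*Let $\xi$ be a smooth real family in $L^2(I)\times L^\infty(D)$, parametrized by $q$. Then $\Lambda_\xi:=\operatorname{Re}\langle\xi,e^{i\theta}Y\rangle$ is $O(d+\epsilon)$, and*

$$|\dot\theta-\omega|+\big|\dot\Lambda_\xi-\operatorname{Re}\langle\mathcal A_+\xi,w\rangle\big|\le C\big(r^2+\epsilon r\|G\|+\|g\|\big). \tag{3.13}$$

*With $\Xi:=\operatorname{Im}\langle F_q,e^{i\theta}F\rangle=O(r)$, we have*

$$\dot H=-\tfrac\epsilon2\|G\|^2+\tfrac{\epsilon\omega}2\operatorname{Im}\langle F,G\rangle+\operatorname{Re}\langle g,G\rangle, \tag{3.14}$$

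$$\dot q=-\tfrac{\epsilon\omega}2\|F\|^2+\tfrac\epsilon2\operatorname{Im}\langle F,G\rangle-\operatorname{Im}\langle F,g\rangle, \tag{3.15}$$

$$\operatorname{Im}\langle F,G\rangle=\dot\Xi-(\dot\theta-\omega)\operatorname{Re}\langle F_q,e^{i\theta}F\rangle+O\big(\|\mathcal Fw\|(\|G\|+|\dot q|)\big). \tag{3.16}$$

*Proof.* We have $q=Q(\tilde z)-\frac\epsilon2\operatorname{Im}\langle\tilde z,\mathcal J\tilde z\rangle$. The last term is $O(\epsilon\|w\|)$ because $z_q$ is real. This proves the first part of (3.12). The second part follows from $\Lambda_\zeta=0$.

Since $|Q(w)|\le C\|w\|(d+\epsilon)$, we obtain $S\le H+Cr(d+\epsilon)$, and so $r\le Cr_0$. The bound on $\Lambda_\xi$ follows from $\operatorname{Re}\langle\xi,i\mathcal Lz_q\rangle=0$.

Identities (3.14) and (3.15) follow from (3.5), (3.6) and $\mathsf e'=\omega$, on substituting $\dot F=G-i\omega F$. In particular,

$$|\dot q|\le C(\epsilon+\epsilon\|G\|+\|g\|).$$

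Next we differentiate $\Lambda_\xi$, using (3.5) and $i\mathcal M=-\mathcal L-i\epsilon\mathcal J$. Since $\xi$ and $z_q$ are real,

$$\begin{aligned}\dot\Lambda_\xi={}&-(\dot\theta-\omega)\big(\langle\xi,\mathcal Lz_q\rangle+O(r)\big)+\operatorname{Re}\langle\xi,e^{i\theta}(h,u)-\omega\mathcal L\tilde z\rangle\\&+O(\epsilon r+r|\dot q|+\|g\|).\end{aligned} \tag{3.17}$$

By (3.8) and (3.11), the second term equals $\operatorname{Re}\langle\mathcal A_+\xi,w\rangle+O(S)$. For $\xi=\zeta$, the left side vanishes and $\operatorname{Re}\langle\mathcal A_+\zeta,w\rangle=\omega'\ell_1(w)=O(r^2)$. This bounds $\dot\theta-\omega$. The bound for general $\xi$ then follows from (3.17).

Finally, $f=e^{i\theta}F=F_q+\mathcal Fw$ satisfies $e^{i\theta}G=\dot f-i(\dot\theta-\omega)f$. Pair this with $F_q$ and use $\operatorname{Im}\langle\partial_qF_q,f\rangle=O(\|\mathcal Fw\|)$. This gives (3.16). ∎

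### 3.4. Proof of Theorem 3.1

Set $q^\circ=q(0)$. By (3.1), $z(0)=z_{q_0}+w_0$ with $\rho(w_0)\le C(\delta+\epsilon)^2$. Hence $q^\circ-q_0$, $\theta(0)$ and $d(0)$ are $O(\delta+\epsilon)$. The terms of $H(0)$ that are linear in $w_0$ cancel by (3.8), so $H(0)=O((\delta+\epsilon)^2)$. We work on the maximal admissible interval on which $\bar q\ge q_-$.

*Step 1: the excess energy.* By (3.12), $H=S-\omega Q(w)+O(\epsilon r)$. Lemma 3.3 and $S\ge\rho(w)$ give $cS-C\epsilon^2\le H\le Cr^2$. For a large constant $C_1$, it follows that

$$\tilde H:=H-\tfrac{\epsilon\omega}2\Xi+C_1\epsilon^2\asymp r^2.$$

By (3.13) and (3.16),

$$\operatorname{Im}\langle F,G\rangle=\dot\Xi+O(r^2+r\|G\|+\|g\|). \tag{3.18}$$

Inserting this in (3.14) and using Young's inequality, we find

$$\frac{d\tilde H}{dt}+\frac\epsilon4\|G\|^2\le C\epsilon\tilde H+\frac C\epsilon\|g\|^2.$$

Since $t\le C/\epsilon$, Gronwall's inequality and (3.7) yield

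$$r^2+\epsilon\int_0^t\|G\|^2\le C(\delta+\epsilon)^2. \tag{3.19}$$

*Step 2: the charge.* By (3.9) and the Fredholm alternative, there is a unique real $\xi$ with

$$\ell_1(\xi)=0,\qquad \mathcal A_+\xi-\omega\mathcal F^*F_q\in\mathbb R\,\mathcal Lz_q.$$

It is smooth in $q$. Its second component is bounded because $K$ maps $L^2(D)$ into $C(\overline D)$. By (3.12) and (3.13),

$$\omega\operatorname{Re}\langle F_q,\mathcal Fw\rangle=\dot\Lambda_\xi+O(r^2+\epsilon r\|G\|+\|g\|).$$

Together with (3.8), (3.15) and (3.18), this gives

$$\frac d{dt}\Big(q+\epsilon\Lambda_\xi-\frac\epsilon2\Xi\Big)=-2\epsilon\gamma(q)q+O(\epsilon r^2+\epsilon r\|G\|+\|g\|).$$

The correction to $q$ on the left is $O(\epsilon r)$. By (3.19) and Gronwall's inequality,

$$|q-\bar q|\le C(\delta+\epsilon)^2+C\int_0^t\|g\|\le C(\delta+\epsilon). \tag{3.20}$$

*Step 3: conclusion.* We have $d\le Cr$ and $H\le Cr^2$. Thus (3.19) and (3.20) strictly improve the conditions for admissibility when $\delta+\epsilon$ is small. By continuity, they hold as long as $\bar q\ge q_-$. Now (3.2) follows from (3.11). If $g=0$, then integrating (3.13) and using the first bound in (3.20) gives (3.3). ∎

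**Remark.** The argument can be started at any time at which $d$ and $H$ are small. It also shows that the energy lost to shocks, oscillations and concentrations is $O((\delta+\epsilon)^2)$, since $\mathcal E-E(z)\le S$.

### 3.5. Arbitrary particles and balls

**Theorem 3.5.**

1. *For every $D$ and $b=1$, there is a stable arc on an interval $(0,q_*(D)]$, with $U_q\to0$ as $q\to0$.*
2. *For a ball and every $b\in[0,1]$, there is such an arc on $(0,\infty)$.*

*In either case, let $b=1$ and fix $q_0$ in the arc. Let $\dot{\bar q}=-2\epsilon\gamma(\bar q)\bar q$ with $\bar q(0)=q_0$. Then, uniformly over dissipative solutions with data at distance $\delta$ from the state of charge $q_0$,*

$$\operatorname*{ess\,sup}_{t>0}\ \inf_\theta\|u(t)-e^{-i\theta}U_{\bar q(t)}\|_{L^2(D)}\to0\qquad\text{as }\delta+\epsilon\to0. \tag{3.21}$$

*Proof.* For part 1, note that $W(p)=\frac12p^2-\frac14p^4+O(p^6)$ is even and analytic near $0\in\mathbb R$. Hence

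$$q^{-1}\Phi_q(\sqrt q\,P)=\frac12\|P\|^2+\frac1{2\langle P,KP\rangle}-\frac q4\int_DP^4+O(q^2) \tag{3.22}$$

is smooth up to $q=0$. By the Krein–Rutman theorem, the largest eigenvalue $\lambda_0$ of $K$ is simple, with a positive normalized eigenfunction $\varphi_0$. At $q=0$, the function $\lambda_0^{-1/4}\varphi_0$ is therefore a nondegenerate minimizer of (3.22). The implicit function theorem gives the arc.

For part 2, we take the unit ball and write $\varrho$ for the radial variable.

*Construction.* Solve $\Upsilon''+2\Upsilon'/\varrho+N(\Upsilon)=0$ with $\Upsilon(0)=\alpha>0$ and $\Upsilon'(0)=0$. Then $\phi=\varrho\Upsilon$ satisfies $\phi''=-b\phi-\phi^3/\varrho^2$. If $\phi'$ stayed positive, integration would give $\phi'\ge\phi^3/\varrho$, and $\phi^{-2}$ would become negative. So $\phi'$ has a first zero $\omega$, which is simple.

The function $U(x)=\Upsilon(\omega|x|)$ is positive and radially decreasing, and $U'(1)+U(1)=0$. It is therefore a principal state. Rescale $\Upsilon$ by $\alpha$ and $\varrho$ by $(b+\alpha^2)^{-1/2}$. The resulting equations form a compact family, so $q\asymp\alpha^2(b+\alpha^2)^{3/2}$.

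*Nonradial directions.* On spherical harmonics of degree $l\ge1$, the operator $K$ has the radial kernel

$$k_l(\varrho,\varrho')=\frac{\min(\varrho,\varrho')^l}{(2l+1)\max(\varrho,\varrho')^{l+1}}\le k_1(\varrho,\varrho').$$

Differentiating $U=\omega^2K[N(U)]$ shows that $\chi=-U'>0$ satisfies

$$\chi(\varrho)=\omega^2\int_0^1k_1(\varrho,\varrho')(b+3U^2)\chi\,\varrho'^2\,d\varrho'+\tfrac13\omega^2N(U(1))\,\varrho.$$

The last term is at least $c\chi$. By Schur's test, $\mathfrak a>0$ on functions orthogonal to the radial ones.

*Radial directions.* The operator $\omega^2(b+U^2)K$ is self-adjoint for the norm $\|p\|_*^2=\int p^2/(b+U^2)$. Its top eigenfunction is $P$, with eigenvalue $1$. We claim that every other radial eigenvalue $\mu$ is less than $\frac13$.

The function $v=U+\varrho U'$ satisfies $0<v\le U$ in $D$, and

$$-\Delta v=\omega^2\big((b+3U^2)v+2bU\big)\ge3\omega^2(b+U^2)v.$$

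If $p$ is an eigenfunction for $\mu$, then $\psi=Kp$ changes sign and solves $-\Delta\psi=\mu^{-1}\omega^2(b+U^2)\psi$. We may assume that $\psi$ is positive in a smaller concentric ball $B'$ and vanishes on $\partial B'$. If $\mu\ge\frac13$, then

$$0\le\int_{B'}(v\Delta\psi-\psi\Delta v)=\int_{\partial B'}v\,\partial_\varrho\psi<0,$$

which proves the claim. For radial $p=\beta P+p^\perp\ne0$, with $p^\perp$ orthogonal to $P$ in the weighted space, it follows that

$$\mathfrak a(p)\ge\tfrac13\|p\|_*^2-\omega^2\langle p,Kp\rangle+4\beta^2\|P\|_*^2>0.$$

All these states are therefore stable. Local uniqueness makes $\alpha\mapsto q$ locally injective, hence a homeomorphism of $(0,\infty)$.

To prove (3.21), fix a small $q_->0$ and apply Theorem 3.1 until $\bar q=q_-$. Afterwards, (3.7) gives $\mathcal E\le\mathsf e(q_-)+o(1)$. Thus $\|u\|_{L^4(D)}^4$ and $\|U_{\bar q}\|^4_{L^4(D)}$ are both at most $\frac43\mathsf e(q_-)+o(1)$. This bound tends to zero with $q_-$. ∎

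We now return to the variables of (1.1). For a ball, let $U_*=K[U_*^3]$ be the state constructed above with $b=0$ and $\omega=1$.

**Corollary 3.6.** *Let $D$ be a ball and fix any $\tau>0$. Consider (1.1) with $u_0=a\chi_DU_*$ and $A_0=ia^2\sqrt\tau\,U_*$. As $a\to\infty$, every dissipative solution satisfies*

$$\operatorname*{ess\,sup}_{t>0}\Big|\mathcal N(t)-\Big(\mathcal N(0)-\frac{c_Dt}\tau\Big)_+\Big|=o(\mathcal N(0)),\qquad c_D=\frac{\int_DU_*^2\,\big(\int_DU_*^3\big)^2}{10\pi\int_DU_*^4}.$$

*Proof.* After rescaling, $\epsilon$, $b$ and $\delta$ all tend to zero. For $b=0$ the arc is $U=\lambda U_*$, $\omega=1/\lambda$, $q=\lambda^5\int U_*^4$. The law $\dot q=-2\epsilon\gamma q$ becomes

$$\frac{d\lambda^2}{dt}=-\epsilon\,\frac{(\int U_*^3)^2}{10\pi\int U_*^4}.$$

We apply Theorem 3.1, which is uniform for $b$ near $0$, until $\lambda$ is small. Later times are handled as in the proof of (3.21). Undoing the scaling, with $a^2\epsilon^2=1/\tau$, gives the result. ∎

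## 4. Dynamics of a resonator dimer

Let $b=1$. Let $D$ be the union of $D_0-(L,0,0)$ and its mirror image in $\{x_1=0\}$, where $D_0$ is a bounded open set. We denote the reflection by $\mathcal R$, and the principal eigenpair of $K$ on $D_0$ by $(\lambda_0,\varphi_0)$. Set

$$M_c=\frac{(\int\varphi_0)^2}{4\pi\sqrt{\lambda_0}\int\varphi_0^4}.$$

**Theorem 4.1.** *Fix $M>M_c$ and a sufficiently large $L$. There are $q_c=M_c/L+O(L^{-2})$ and a continuous curve of principal states $U_q$, $0<q\le M/L$, with the following properties.*

1. *$U_q$ is symmetric for $q\le q_c$, asymmetric for $q>q_c$, and stable for $q\ne q_c$.*
2. *The symmetric states continue to every $q_0\in(q_c,M/L]$, where they are dynamically unstable. For every small $\delta>0$, there are data at distance at most $C\delta$ from the symmetric state such that, for $\epsilon\le\epsilon(\delta)$, every dissipative solution satisfies*
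$$\operatorname*{ess\,sup}_{0<t<C\log(1/\delta)}\|u(t)-\mathcal Ru(t)\|_{L^2(D)}\ge c.$$
3. *For every $q_0\in(q_c,M/L]$, the convergence (3.21) holds along the curve $U_q$, for all times and through $q_c$.*

The stationary bifurcation is due to [AL], and $q_c/\sqrt{\lambda_0}$ agrees to leading order with their critical normalization. We rederive it because we need the Hessian.

### 4.1. Exchange of stability

Identify functions on $D$ with pairs of functions on $D_0$. Then $K$ is smooth in $\kappa=1/L$ up to $\kappa=0$, with off-diagonal kernel $\kappa/(8\pi)+O(\kappa^2)$.

At $q=\kappa=0$, the functional (3.22) has the circle of minimizers $\lambda_0^{-1/4}(\varphi_0\cos\phi,\varphi_0\sin\phi)$. Its Hessian is positive on the hyperplane orthogonal to $\psi_\phi=(-\varphi_0\sin\phi,\varphi_0\cos\phi)$. Minimizing locally on these hyperplanes gives a smooth reduced function $f(\phi;q,\kappa)$. This reduction preserves critical points, Morse indices and nullities.

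The function $f$ is invariant under $\phi\mapsto\frac\pi2-\phi$, so it is a smooth function of $\varsigma=\sin2\phi\in[0,1]$. Its first-order terms are obtained by evaluating the perturbation on the circle:

$$f=f_0(q)+\frac{\int\varphi_0^4}{4\lambda_0}\Big(\frac q2\varsigma^2-M_c\kappa\varsigma\Big)+O(q^2+\kappa^2). \tag{4.1}$$

The remainder is smooth in all variables. For $q\le M\kappa$, the derivative $\partial_\varsigma f(1)$ is therefore increasing in $q$, with a simple zero $q_c=M_c\kappa+O(\kappa^2)$. Also $\partial_\varsigma^2f>0$ for $q\ge q_c/2$.

The symmetric state corresponds to $\varsigma=1$, where $\partial_\phi^2f=-4\partial_\varsigma f$. It is stable for $q<q_c$. For $q>q_c$ it is nondegenerate with Morse index one. In that range $f$ has a nondegenerate minimum at $\varsigma=q_c/q+O(\kappa)\in(0,1)$, which tends to $1$ as $q\downarrow q_c$. It gives two stable asymmetric states, which are mirror images of each other. This proves part 1.

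### 4.2. Instability of the symmetric state

We use the symmetric arc in Section 3.3. Even functions are orthogonal to $\psi_{\pi/4}$, so $\mathfrak a$ is positive on them. At $q_0$ there is therefore an odd $p_*$ with $\omega^2(1+3U^2)Kp_*=\mu p_*$ and $\mu>1$. Put

$$\xi=(\omega\mathcal Bp_*,p_*),\qquad \psi=(1-\mu^{-1})\omega^2Kp_*.$$

Then $\ell_1(\xi)=0$, $\mathcal A_+\xi=(0,-\psi)$ and $\langle\psi,p_*\rangle>0$. We choose the data

$$A_0=i\omega K[P_{q_0}+\delta p_*],\qquad u_0=\chi_DN^{-1}(P_{q_0}+\delta p_*).$$

Here $g=0$ and $z(0)=z_{q_0}+\delta\xi+O(\epsilon)$.

Let $\epsilon\to0$ with $\delta$ fixed, and consider $t\le C\log(1/\delta)$. By (3.5)–(3.7), we have $q=q(0)+o(1)$, where $q(0)=q_0+O(\delta^2)$, and $\epsilon\int\|G\|=o(1)$. Moreover,

$$H\le H(0)+o(1)=-\tfrac12\delta^2\langle\psi,p_*\rangle+O(\delta^3)+o(1)\le-c\delta^2.$$

The interval thus remains admissible until $d=r_0$.

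Let $\alpha=\operatorname{Re}\langle\psi,p\rangle$. By (3.9) and the index count, $\mathcal A$ is positive on $\{\ell_1=\ell_2=\alpha=0\}$. Lemma 3.3 gives $cS\le H+C\alpha^2+o(1)$, and hence

$$\alpha^2\ge c(S+\delta^2).$$

Up to $O(\epsilon)$, the function $\alpha$ is a fixed multiple of the continuous function $\operatorname{Im}\langle(\mathcal Bp_*,0),e^{i\theta}Y\rangle$. It is positive initially, so it stays positive.

Now (3.13) gives, up to a term that is $o(1)$ in $L^1(dt)$,

$$-\dot\Lambda_\xi=\alpha+O(S+\delta^2\sqrt S)\ge c(|\Lambda_\xi|+\delta).$$

Since $\Lambda_\xi(0)=O(\epsilon)$, we obtain $\delta-\Lambda_\xi\ge\frac\delta2e^{ct}$. As $|\Lambda_\xi|\le C(d+\epsilon)$, the function $d$ reaches $r_0$ before time $C\log(1/\delta)$.

On an interval just before that time, $\alpha\ge c\sqrt S\ge cr_0$. By (3.11),

$$\alpha=\operatorname{Re}\langle(1+3U_q^2)\psi,e^{i\theta}u\rangle+O(S).$$

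The test function here is odd and $S\le Cr_0^2$. This proves part 2 for small $r_0$.

### 4.3. Passage through the bifurcation point

Theorem 3.1 degenerates at $q_c$. To cross this point, we keep track of the precise growth rate of $H$. We continue to use the symmetric arc as the reference, and put $s=q_c-q$ and $\psi=\psi_{\pi/4}$.

*Step 1: the reduced energy.* For small $s$ and $\alpha$, let $P_{q,\alpha}$ be the local minimizer of $\Phi_q$ on $\{\langle\psi,P\rangle=\alpha\}$. Define

$$\omega_{q,\alpha}=\frac q{\langle P_{q,\alpha},KP_{q,\alpha}\rangle},\qquad z_{q,\alpha}=(\omega_{q,\alpha}\mathcal BP_{q,\alpha},P_{q,\alpha}),\qquad V=\Phi_q(P_{q,\alpha})-\mathsf e(q).$$

Then $Q(z_{q,\alpha})=q$, $E(z_{q,\alpha})=\mathsf e(q)+V$, and

$$\nabla E(z_{q,\alpha})-\omega_{q,\alpha}\mathcal Lz_{q,\alpha}\in\mathbb R(0,\psi),\qquad \omega_{q,\alpha}-\omega_q=\partial_qV.$$

The function $V$ is smooth and even in $\alpha$, and $\partial_\alpha^2V=0$ at $(q_c,0)$. Since $|\alpha|\asymp|\phi-\pi/4|$, formula (4.1) gives $V\ge c(s\alpha^2+\alpha^4)$ for $s\ge0$. Thus, for some $a_1,a_2>0$,

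$$V=\alpha^2\big(a_1s+a_2\alpha^2+O(s^2+|s|\alpha^2+\alpha^4)\big). \tag{4.2}$$

Along the solution, set

$$\alpha=\operatorname{Re}\langle\psi,e^{i\theta}P\rangle,\qquad w'=\tilde z-z_{q,\alpha},\qquad S'=\mathcal E-E(z_{q,\alpha})-\operatorname{Re}\langle\nabla E(z_{q,\alpha}),w'\rangle.$$

Then $S\asymp\alpha^2+S'$, and (3.11) holds with the reference $z_{q,\alpha}$ and with $S'$. As in (3.12),

$$\operatorname{Re}\langle\mathcal Lz_{q,\alpha},w'\rangle=-Q(w')+O(\epsilon),\qquad \ell_2(w')=O(\epsilon).$$

We apply Lemma 3.3 at $z_{q_c}$, with the additional functional $\operatorname{Re}\langle\psi,p\rangle$, which vanishes on $w'$. This gives

$$H\ge V+cS'-C\epsilon. \tag{4.3}$$

*Step 2: the growth of $H$.* Since $\mathcal Fz_{q,\alpha}$ is even in $\alpha$, we have $\|\mathcal Fw\|\le C(\alpha^2+\sqrt{S'})$. Take $\xi=\zeta$ in (3.17) and expand about $z_{q,\alpha}$. The second component of $\zeta$ is even, hence orthogonal to $\psi$. Using $\mathcal A_+\zeta=\omega'\mathcal Lz_q$, we obtain

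$$\dot\theta-\omega=(1+O(r))\,\partial_qV+O\big(|\alpha|\sqrt{S'}+S'+\epsilon+|\dot q|+\|g\|\big). \tag{4.4}$$

Fix a small $s_0>0$. Below, $o(1)$ refers to $\delta+\epsilon\to0$ with $s_0$ fixed. Theorem 3.1 applies on the asymmetric arc up to the time $t_1$ at which $\bar q=q_c+s_0$. The asymmetric state has less energy than the symmetric one. Hence, relative to the symmetric arc,

$$H(t_1)\le o(1),\qquad d(t_1)\le C\sqrt{s_0}+o(1).$$

Let $T=\epsilon(t-t_1)$ and $c_0=2\gamma(q_c)q_c$. We work on the maximal admissible interval with $T\le r_0$ and $|s|\le(2c_0+1)r_0$. Insert (4.2) and (4.4) into (3.16), and then integrate (3.14). The terms containing $\dot\Xi$, $g$ or an extra factor $\epsilon+|\dot q|$ contribute $o(1)$, by (3.7). For small $r_0$, Young's inequality gives

$$H+\frac\epsilon4\int_{t_1}^t\|G\|^2+C\epsilon\le Z(T):=s_0^2+\int_0^T\Big(\frac98c_0a_1\alpha^2+C\alpha^4+CS'\Big)dT'. \tag{4.5}$$

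*Step 3: integration.* As long as $Z\le r_0^2(T+s_0)$, equations (3.15) and (4.5) imply

$$|s-c_0T|\le Cr_0T+2s_0.$$

For small $r_0$ and a large constant $C_2$, we thus have $s\ge\frac9{10}c_0T$ whenever $T\ge C_2s_0$.

For $T\le C_2s_0$, estimates (4.2), (4.3) and (4.5) give $\alpha^4+S'\le CZ$. Hence $Z'\le C\sqrt Z$, and so $Z\le Cs_0^2$.

For $T\ge C_2s_0$, the same estimates give

$$\tfrac9{10}a_1s\alpha^2+c(\alpha^4+S')\le Z.$$

Since $\frac98\cdot\frac{100}{81}<\frac32$, it follows that $Z'\le(\frac3{2T}+C)Z$. Combining the two ranges,

$$Z\le C\sqrt{s_0}\,(T+s_0)^{3/2},\qquad S\le C\sqrt Z\le Cs_0^{1/4}.$$

For small $s_0$, these bounds strictly improve all the assumptions made above. They therefore hold up to $T=r_0$.

On this interval, (3.15) and (4.5) give $|q-\bar q|\le Cs_0^{1/8}+o(1)$. Also, the symmetric state of charge $q$ differs from $U_q$ by $O(\sqrt{s_0})$. At $T=r_0$ we have $s\ge\frac9{10}c_0r_0$, a distance from $q_c$ that does not depend on $s_0$. We restart the proof of Theorem 3.1 on the stable symmetric arc and treat late times as in (3.21). Letting first $\delta+\epsilon\to0$ and then $s_0\to0$ proves part 3. ∎

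## 5. Concluding remarks

The imaginary part of a nonlinear dielectric resonance is a decay rate for the charge. It is not, in general, the decay rate of the intensity: in the strong-field limit, $\mathcal N$ is proportional to $q^{2/5}$. Since the rate depends on the remaining charge, the decay is not exponential.

Several questions remain. For a general shape at large amplitude, (2.2) is a hypothesis, and it fails at bifurcation points and for continuous families of minimizers. We prove that the perturbation stays small, but not that it tends to zero as $t\to\infty$. The two-dimensional problem has a logarithmic near field and is not covered. For real Maxwell fields, the phase symmetry that defines the charge is absent, and a different approach is needed.

## Appendix A. Auxiliary proofs

*Proof of Proposition 2.2.* Let $\Theta_k$ be convolution with a real, even mollifier of small compact support. We replace $\chi_DN(u)$ in (2.1) by $P_k(u)=\Theta_k\chi_DN(\Theta_ku)$.

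The map $u\mapsto\Pi=\epsilon^2u+P_k(u)$ is the gradient of a smooth, uniformly convex functional on $L^2$. Its inverse is $\epsilon^{-2}\Pi$ plus a smooth map $L^2\to H^1$ that is Lipschitz on bounded sets. The system for $(A,\Pi)$ is therefore a semilinear wave equation in $\dot H^1\times L^2$. For smooth compactly supported data, it has a global solution $(A_k,u_k)$ that conserves

$$\tfrac12\|\nabla A_k\|^2+\tfrac{\epsilon^2}2\|u_k\|^2+\int_DW(N(\Theta_ku_k)).$$

We choose the data and mollifiers so that $A_k(0)\to A_0$ in $\dot H^1$, $u_k(0)\to u_0$ in $L^2$, and $\Theta_ku_k(0)\to u_0$ in $L^4(D)$.

Along a subsequence, $A_k\to A$ in $C_{\rm loc}([0,\infty);L^4_{\rm loc})$, and $\nabla A_k$ and $u_k$ converge weakly. The functions $\Theta_ku_k$ are bounded in $L^\infty(\mathbb R_+;L^4(D))$ and generate a Young measure $\nu$. Since $N$ has cubic growth, $P_k\rightharpoonup P$. This gives condition 1 of Definition 2.1, and lower semicontinuity gives condition 2.

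Let $\phi\in C_c^\infty$ be real and equal to $1$ on $B_R$. Since $\langle u_k,P_k\rangle$ is real,

$$\frac d{dt}\operatorname{Im}\langle\phi A_k,\Pi_k\rangle=-\operatorname{Im}\langle A_k\nabla\phi,\nabla A_k\rangle.$$

Both sides pass to the limit in distributions, because $A_k$ converges strongly. On the other hand, mollifying the limiting equation in time gives the same identity with the additional term $\operatorname{Im}\langle u,P\rangle$ on the right. This term must vanish, which is condition 3. ∎
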